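\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\begin{document}

\title{Upper bound on the center-of-mass energy of the collisional
Penrose process\\ without the hoop conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Test particles can collide with arbitrarily large center-of-mass
energy ${\cal E}_{\text{c.m}}$ near an extremal Kerr black hole.
Assuming a rotating version of the hoop conjecture, Hod [Phys. Lett.
B {\bf 759}, 593 (2016)] bounded this energy for two particles of
equal mass that fall from rest, one of them with critical angular
momentum. In this paper we remove the hoop conjecture from the
argument, together with the restrictions on the spin, masses,
energies, and orbits. For small, weakly gravitating bodies, we show
that the Einstein equations, the null energy condition, and cosmic
censorship hide a calculable layer outside the original horizon. We
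also derive an exact inequality for all Kerr geodesics that arrive
from infinity. To leading order, a visible collision near a black
hole of mass $M$ and angular momentum $Ma$ then obeys
${\cal E}^2_{\text{c.m}}\leq
A_1\big(\sqrt{M^2-a^2+2MB_2}-\sqrt{M^2-a^2}\big)$, where
$A_1\leq(2+\sqrt3)E_1$ and $B_2\leq9E_2$ are explicit functions of
the masses and energies of the particles. For equal masses falling
from rest this gives Hod's value at $a=M$ and a strictly smaller
value for every $a<M$.
\end{abstract}
\maketitle

\section{Introduction}

Collisions in the ergoregion of a Kerr black hole were proposed as a
way of extracting its rotational energy by Piran, Shaham, and Katz
\cite{PSK}. Ba\~nados, Silk, and West \cite{BSW} later showed that,
if the black hole is extremal, two test particles released far away
can meet near the horizon with an arbitrarily large center-of-mass
energy ${\cal E}_{\text{c.m}}$.

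Two effects are known to cut off this growth. The first is a
departure from extremality. For particles of mass $\mu$ colliding at
the horizon it gives ${\cal E}_{\text{c.m}}\sim\mu(1-a/M)^{-1/4}$
\cite{JS,HK}. The second is the gravity of the particles. Berti
{\it et al.} \cite{Berti} estimated that the spin-down caused by one
collision limits later ones to
${\cal E}_{\text{c.m}}\sim M^{1/4}\mu^{3/4}$. Kimura, Nakao, and
Tagoshi \cite{KNT} derived the same scaling for spherical shells
around a charged black hole.

For the Kerr problem itself, Hod \cite{Hod} obtained
\begin{equation}\label{hod}
{{\cal E}_{\text{c.m}}\over2\mu}\leq
\gamma_{\text{max}}\Big({M\over\mu}\Big)^{1/4},\qquad
\gamma_{\text{max}}={(2+\sqrt2)^{3/4}\over\sqrt2}\ ,
\end{equation}
for an exactly extremal black hole and two equal masses falling from
rest, one of them with critical angular momentum. His derivation
postulates a rotating form of Thorne's hoop conjecture \cite{Thorne}:
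a horizon is taken to exist once the particles lie within the Kerr
radius defined by the total mass and angular momentum. Liberati,
Pfeifer, and Relancio \cite{LPR} applied the same postulate to
nonextremal black holes and to other equatorial configurations. As
far as we know, the postulate has not been derived from the field
equations. It is not obvious, since a small body occupies only a tiny
part of the sphere that it is supposed to hide.

The goal of this paper is to derive the cutoff, and to do so for all
spins and for arbitrary pairs of particles arriving from infinity. In
Sec.~II we prove an exact bound on ${\cal E}_{\text{c.m}}$ at a given
collision radius. In Sec.~III we use the focusing of light rays to
bound from below the radius of a collision that can be seen from
infinity. That argument assumes no symmetry of the infalling matter
and does not assume that the final state is a Kerr black hole.

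The closest earlier use of focusing is that of Furugori, Yoshida, and
Yoshimura \cite{FYY}. They showed that injected matter generically
turns a section of the {\it original} horizon into a trapped surface,
and used this to exclude overspinning. Here we need to know how far
{\it outside} that horizon the hidden region reaches. To find out, we
adapt an idea from the theory of trapped-surface formation
\cite{EG,KLR}: a surface is deformed, by solving an elliptic
equation, so that a localized source suffices to trap all of it.

\section{The center-of-mass energy of two arbitrary particles that
fall from infinity}

We set $G=c=M=1$ and restore $M$ in the final formulas. In ingoing
coordinates the Kerr metric with $0\leq a\leq1$ is
\begin{equation}\label{kerr}
g^{\text K}=-{\Delta\over\Sigma}(dv-a\sin^2\!\theta\,d\phi)^2
+2\,dr\,(dv-a\sin^2\!\theta\,d\phi)+\Sigma\,d\theta^2
+{\sin^2\!\theta\over\Sigma}\big[(r^2+a^2)d\phi-a\,dv\big]^2 ,
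\end{equation}
where
\begin{equation}
\Sigma=r^2+a^2\cos^2\!\theta,\qquad \Delta=(r-r_+)(r-r_-),\qquad
r_\pm=1\pm\epsilon,\qquad \epsilon=\sqrt{1-a^2}\ .
\end{equation}
The horizon rotates with angular velocity $\Omega=a/2r_+$. We
consider two particles that arrive from infinity on geodesics and
collide at a radius $r_+<r_{\text c}\leq4$, a range that contains the
whole ergoregion. The particles may be massive or massless, their
orbits may be inclined, and they may have passed a radial turning
point.

A particle of mass $m$ has conserved energy $E=-p_v\geq m$, angular
momentum $L=p_\phi$, and Carter constant \cite{Carter}
\begin{equation}\label{K}
K=|\vec\pi|^2+m^2a^2\cos^2\!\theta,\qquad
\vec\pi\equiv\Big(p_\theta,\ {L\over\sin\theta}-aE\sin\theta\Big).
\end{equation}
Define
\begin{equation}
c=L-aE,\qquad P=Er^2-ac,\qquad y=p_r,\qquad w=2P-\Delta y\ .
\end{equation}
The mass-shell condition is
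\begin{equation}\label{shell}
yw=m^2r^2+K\ .
\end{equation}
Outside the horizon a future-directed momentum has $P>0$, so
$y\geq0$ and $0\leq w\leq2P$. With an overdot denoting
$\Sigma\,p^\alpha\partial_\alpha$, Hamilton's equations give
\begin{equation}\label{ham}
\dot r=\Delta y-P,\qquad \dot y=-(r-1)y^2+2Ery-m^2r\ ,
\end{equation}
and $\dot r^2=R\equiv P^2-\Delta(m^2r^2+K)$. The center-of-mass
energy of a pair is
\begin{equation}\label{ecm}
{\cal E}^2_{\text{c.m}}=m_1^2+m_2^2
+{y_1w_2+y_2w_1-2\,\vec\pi_1\!\cdot\vec\pi_2\over\Sigma}\ .
\end{equation}

We shall need the inequalities
\begin{equation}\label{cK}
-\max(\sqrt K,2E)\leq c\leq\sqrt K\ .
\end{equation}
The upper one holds because, for $c>0$, we have
$\sqrt K\geq L/\sin\theta-aE\sin\theta\geq c$. For the lower one,
Eq.~(\ref{K}) gives $-c\leq\sqrt K\sin\theta+aE\cos^2\!\theta$, and
$\sin\theta+\frac12\cos^2\!\theta\leq1$.

We first bound the radial momentum $y$. Put $z=(1-r_-/r)y$ and
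$\kappa=\sqrt K/r$. Equations (\ref{shell}) and (\ref{ham}) imply
$2\dot ry=\Delta y^2-m^2r^2-K$, and hence the exact Riccati equation
\cite{Notemono}
\begin{equation}\label{ric}
2\dot z=-(2r-r_+)z^2+4Erz-r_-\kappa^2-m^2(2r-r_-)\ .
\end{equation}
Let $t=\sqrt{r_-/r_+}\in[0,1]$, so that $a=tr_+$ and $r_-=t^2r_+$,
and let
\begin{equation}
Z=2E+\sqrt{(4-t^2)E^2-m^2}\ .
\end{equation}
An incoming particle starts at infinity with $z=E-\sqrt{E^2-m^2}<Z$.
We claim that $\dot z<0$ wherever $z=Z$ and $r>r_+$, so that the value
$Z$ is never reached.

Since $Z^2-4EZ+m^2=-t^2E^2$, at such a point Eq.~(\ref{ric}) reads
\begin{equation}\label{bar}
-2\dot z=U+r_-\kappa^2-rt^2E^2,\qquad
U\equiv(r-r_+)Z^2+m^2(r-r_-)\ .
\end{equation}
If $\kappa\geq E$, the right-hand side is at least
$(r-r_+)(Z^2-t^2E^2)>0$. If $\kappa<E$, multiply (\ref{shell}) by
$(r-r_-)/r^2$ and use $Z\geq2E$ and $c\leq\sqrt K$ to obtain
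\begin{equation}
U={2PZ\over r}-\kappa^2(r-r_-)\geq4E(Er-a\kappa)-\kappa^2(r-r_-)\ .
\end{equation}
It follows that
\begin{align}
-2\dot z&\geq r\big[(4-t^2)E^2-\kappa^2\big]-4aE\kappa+2r_-\kappa^2
\nonumber\\
&>r_+\big[(4-t^2)E^2-4tE\kappa+(2t^2-1)\kappa^2\big]
\geq r_+E^2(1-t)(3-t)\geq0\ .
\end{align}
Here we used $r>r_+$, and then the fact that the second bracket is
nonincreasing in $\kappa$ on $[0,E]$. This proves the claim. Every
geodesic from infinity therefore satisfies
\begin{equation}\label{ybound}
y<{Zr\over r-r_-}\ .
\end{equation}
Clearly $Z\leq4E$. Since $1-t^2\leq2\epsilon$, we also have
\begin{equation}\label{A}
Z\leq A+\epsilon E,\qquad A\equiv2E+\sqrt{3E^2-m^2}\ .
\end{equation}

We next bound the constants of motion. Define $s\in[2,1+\sqrt2]$, $C$,
and $B$ by
\begin{equation}\label{B}
{m^2\over E^2}={s^3(s-2)\over(s^2-s-1)^2}\ ,\qquad
C={Es^3\over s^2-s-1}\ ,\qquad B\equiv E+C\ .
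\end{equation}
As $s$ runs through its range, $m/E$ increases from $0$ to $1$ and
$B/E$ decreases from $9$ to $4+2\sqrt2$ \cite{Notes}.

A particle that reaches $r\leq4$ has passed through $r=s^2$. Suppose
that $\sqrt K>C$. Since $C>2E$, Eq.~(\ref{cK}) then gives, at that
radius,
\begin{align}
R&\leq E^2r^4+r^2\big(2aE\sqrt K-a^2m^2\big)-(r^2-2r)(m^2r^2+K)
\nonumber\\
&\leq\big(Er^2+\sqrt K\big)^2-(r-1)^2(m^2r^2+K)\ ,
\end{align}
because the first line increases with $a$. The last expression is a
concave quadratic in $\sqrt K$. It is positive at $\sqrt K=0$ and, by
(\ref{B}), vanishes at $\sqrt K=C$. Thus $R<0$, which is impossible.
We conclude that $\sqrt K\leq C\leq8E$ and $-c\geq -C$ as well as
$-c\leq C$. Using $t\leq1-\epsilon/2$ and $C>2E$, we obtain
\begin{equation}\label{Wbound}
2(E-\Omega L)=Er_+-tc\leq E(1+\epsilon)+(1-\epsilon/2)C\leq B\ .
\end{equation}

Now label the particles so that $y_1w_2\geq y_2w_1$ at the collision.
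Particle 2 is then the one that falls inward faster. Define
\begin{equation}
\bar E=E_1+E_2,\qquad W=\max(E_2-\Omega L_2,\,0)\leq B_2/2\ .
\end{equation}
By (\ref{shell}), $y_2w_1\leq(y_1w_1y_2w_2)^{1/2}\leq65E_1E_2r^2$.
Also $2|\vec\pi_1\!\cdot\vec\pi_2|\leq128E_1E_2$ and
$\Sigma\geq r^2\geq1$. For the remaining term of (\ref{ecm}) we use
$w_2\leq2P_2\leq4r_+W+2E_2(r^2-r_+^2)$, Eqs.~(\ref{ybound}) and
(\ref{A}), and $r-r_-\geq2\epsilon$:
\begin{equation}
{y_1w_2\over\Sigma}\leq{4Z_1W\over r-r_-}+16E_1E_2
\leq{4A_1W\over r-r_-}+25E_1E_2\ .
\end{equation}
Finally, $m_1^2+m_2^2+218E_1E_2\leq55\bar E^2$. We arrive at
\begin{equation}\label{kin}
{\cal E}^2_{\text{c.m}}\leq{4A_1W\over r_{\text c}-r_-}+55\bar E^2\ .
\end{equation}
This inequality is {\it exact}: it holds for every spin and every
pair of geodesics from infinity, with no near-horizon or
near-critical expansion.

The constant $55$ is generous, but $A_1$ and $B_2$ are optimal as
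$r_{\text c}\to1$, whatever the ratio $\epsilon/(r_{\text c}-1)$. To
see this, let particle 1 be equatorial with $ac=E+d$, and write
$x=r-1$ and $\hat A=A-2E$. For $\epsilon\leq x\ll1$ and $d=O(Ex)$,
\begin{equation}
R=(2Ex-d)^2-(E^2+m^2)(x^2-\epsilon^2)+O(E^2x^3)\ .
\end{equation}
At $d=\hat A\epsilon$ the quadratic part is $(\hat Ax-2E\epsilon)^2$.
For slightly smaller $d$ the particle plunges, and for slightly
larger $d$ it turns around near $x=2E\epsilon/\hat A$. There is no
turning point farther out, since $R/r$ is convex for equatorial
orbits.

Choose the plunging orbit if $r_{\text c}-1\leq2E\epsilon/\hat A$, and
the outgoing leg of the reflected orbit otherwise \cite{Noteout}. In
both cases $\dot r\simeq\hat Ax-2E\epsilon$ at the collision, so that
\begin{equation}
y={m^2r^2+K\over P-\dot r}\simeq
{E^2+m^2\over(2E-\hat A)(x+\epsilon)}={A\over r_{\text c}-r_-}\ .
\end{equation}
Let particle 2 be equatorial with $c_2$ slightly above $-C_2$. It
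plunges \cite{Notes}, with $w_2\simeq4W\simeq2B_2$. A time translation
and a rotation make the two orbits meet, and then
${\cal E}^2_{\text{c.m}}\simeq2A_1B_2/(r_{\text c}-r_-)$.

\section{The focusing of light rays and the upper bound on the
center-of-mass energy}

By (\ref{kin}), a large center-of-mass energy requires a small value
of $r_{\text c}-r_-$. We now show that the gravity of particle 2 hides
the collision if this distance is too small. We call a collision
{\it visible} if a causal curve leads from it to future null infinity.

Consider a family of collisions with $\bar E\to0$. The spin and the
orbits may vary along the family. Define
\begin{equation}\label{small}
\lambda=\sqrt W,\qquad \nu={\bar E\over\sqrt W}\ ,
\end{equation}
and suppose that $\nu\to0$. This is the condition $\mu\ll(2-l_2)M$ of
Ref.~\cite{Hod}, where $l_2=L_2/M\mu$ \cite{Notecrit}. Note that
$\bar E=\lambda\nu$ and, by (\ref{Wbound}), $\lambda\leq9\nu/2$.

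Assume for now that $X_+\equiv\epsilon/\lambda$ stays bounded, and
introduce the corotating coordinates
\begin{equation}\label{coord}
X={r-1\over\lambda}\ ,\qquad V={\lambda\over\nu}(v-v_{\text c}),\qquad
\psi=\phi-\Omega v\ .
\end{equation}
The original horizon lies at $X=X_+$, and the collision takes place at
$V=0$, $X=X_{\text c}$. Indices $i,j$ refer to the sphere
$(\theta,\psi)$, with regular charts understood at the poles. A
section of the extremal horizon has the metric
\begin{equation}
q=\Sigma_0\,d\theta^2+{4\sin^2\!\theta\over\Sigma_0}\,d\psi^2,\qquad
\Sigma_0=1+\cos^2\!\theta\ .
\end{equation}
Its area element is $dS=2\sin\theta\,d\theta\,d\psi$ and its area is
$8\pi$. We write $D_i$ for its covariant derivative and
$\langle\cdot\rangle$ for the area average.

For bounded $X$, the nonzero components of (\ref{kerr}) satisfy
\begin{gather}
g^{\text K}_{VX}=\nu\Big[{\Sigma_0\over2}+O(\lambda)\Big],\qquad
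g^{\text K}_{V\psi}=\nu\Big[{2\sin^2\!\theta\over\Sigma_0}(X-X_+)
+O(\lambda)\Big],\qquad
g^{\text K}_{X\psi}=-\lambda a\sin^2\!\theta,\nonumber\\
g^{\text K}_{VV}-{(g^{\text K}_{V\psi})^2\over g^{\text K}_{\psi\psi}}
=-\nu^2\Big[{\Sigma_0\over4}(X^2-X_+^2)+O(\lambda)\Big],\label{comp}\\
g^{\text K}_{ij}=q_{ij}+O(\lambda),\qquad
\partial_X\ln\sqrt{\det g^{\text K}_{ij}}=\lambda\,[1+O(\lambda)]\ .
\nonumber
\end{gather}
They are independent of $V$ and $\psi$, and these estimates may be
differentiated.

We make four assumptions about the true metric $g$. The first is the
usual setting of black-hole mechanics. The other three state what is
meant by dropping small bodies into a given black hole. As in
Refs.~\cite{BSW,Hod,LPR}, the collision energy is computed from the
geodesic momenta.

(i) The metric is smooth and obeys the Einstein equations with the
null energy condition. Cosmic censorship holds in the following form
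\cite{Notecc}. If a closed spacelike two-surface can send a signal to
future null infinity, then at least one null geodesic leaving it
orthogonally is future complete and has no focal point.

(ii) The field of the particles is of the order of their energy:
\begin{equation}\label{weak}
g=g^{\text K}+\bar E\,h\ .
\end{equation}
In the coordinates (\ref{coord}), the components of $h$ and their
first and second derivatives are uniformly bounded on bounded ranges
of $V$ and $X$ \cite{Notefield}.

(iii) The parameter $a$ describes the black hole before particle 2
arrives. Precisely, let
\begin{equation}\label{vartheta}
\vartheta\equiv\frac12q^{ij}\partial_Vh_{ij}-D^ih_{Vi}
-{\lambda\over\nu}\,{h_{VV}\over\Sigma_0}\ .
\end{equation}
As shown below, $\bar E\vartheta$ is the change that $h$ produces in
the outgoing null expansion of a sphere. We require that, for each
$X$ and each $\delta>0$, there be arbitrarily early times $V$ at which
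$\limsup\langle\vartheta\rangle\leq\delta$ along the family
\cite{Noteinit}.

(iv) Particle 2 is a smooth body that carries its conserved quantity
$W$ inward until it collides. Precisely, $T=T^{(2)}+T'$, where $T'$
includes particle 1 and obeys the null energy condition. On bounded
ranges of $V$ and $X$ in which $X-X_{\text c}$ exceeds a positive
constant,
\begin{equation}\label{flux}
T^{(2)}_{\alpha\beta}=O(\bar E),\qquad
T^{(2)}_{VV}=\bar E\,[F(V,\theta,\psi)+o(1)],\qquad
\int F\,dV\,dS=1\ ,
\end{equation}
with $F$ smooth and compactly supported \cite{Noteflux}. The profile
$F$ is otherwise arbitrary, and its support may be as small as one
likes.

We begin by computing the null expansions of a slightly deformed
sphere,
\begin{equation}\label{S}
{\cal S}:\qquad V=V_0,\qquad X=X_0+\lambda f(\theta,\psi)\ ,
\end{equation}
where $f$ is bounded in $C^2$. Its tangent vectors are
$e_i=\partial_i+\lambda(\partial_if)\partial_X$. Its metric
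$\gamma_{ij}$ differs from $g^{\text K}_{ij}(X_0)$ by $O(\bar E)$ in
$C^1$. Let $\partial_\alpha^\perp$ be the part of $\partial_\alpha$
normal to ${\cal S}$. The first variation of area along this vector is
\begin{equation}\label{first}
\Theta_\alpha=\frac12\gamma^{ij}(\partial_\alpha g)(e_i,e_j)
-\text{div}_\gamma\,\omega^{(\alpha)},\qquad
\omega^{(\alpha)}_i=g(\partial_\alpha,e_i)\ .
\end{equation}
From (\ref{comp}) and (\ref{weak}), with errors measured in $C^1$ and
with $h$ evaluated at $(V_0,X_0)$,
\begin{align}
\omega^{(V)}&=g^{\text K}_{V\psi}(X_0)\,d\psi
+\bar E\Big[{2\sin^2\!\theta\over\Sigma_0}f\,d\psi
+{\Sigma_0\over2}\,df+h_{Vi}\,dx^i+O(\nu)\Big],\nonumber\\
\omega^{(X)}&=-\lambda a\sin^2\!\theta\,d\psi+O(\bar E)\ .
\end{align}
The first term on each line is $O(\nu)$ and, by axisymmetry, is
divergence free with respect to $g^{\text K}_{ij}(X_0)$. Its
divergence with respect to $\gamma$ is therefore $O(\nu\bar E)$. Hence
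\begin{equation}\label{thetas}
\Theta_V=\bar E\Big[-\frac12{\cal L}f+\frac12q^{ij}\partial_Vh_{ij}
-D^ih_{Vi}+O(\nu)\Big],\qquad \Theta_X=\lambda\,[1+O(\nu)]\ ,
\end{equation}
where \cite{Noteop}
\begin{equation}\label{L}
{\cal L}f={1\over\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta f)
+{\Sigma_0^2\over4\sin^2\!\theta}\,\partial_\psi^2f+\partial_\psi f\ .
\end{equation}

The same expressions give the scalar products
\begin{gather}
g(\partial_V^\perp,\partial_V^\perp)=-{\nu^2\Sigma_0\over4}(X_0^2-X_+^2)
+\bar Eh_{VV}+O(\nu\bar E),\nonumber\\
g(\partial_V^\perp,\partial_X^\perp)={\nu\Sigma_0\over2}+O(\bar E),\qquad
g(\partial_X^\perp,\partial_X^\perp)=O(\bar E)\ .\label{prod}
\end{gather}
The outgoing and ingoing future null normals are thus
\begin{equation}
\ell=\partial_V^\perp+\Big[{\nu\over4}(X_0^2-X_+^2)
-{\lambda h_{VV}\over\Sigma_0}+O(\bar E)\Big]\partial_X^\perp,\qquad
n=-\partial_X^\perp+O(\lambda)\,\ell\ .
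\end{equation}
Since the expansion is linear in the normal vector, we find
\begin{equation}\label{exp}
\Theta_\ell=\bar E\Big[{X_0^2-X_+^2\over4}-\frac12{\cal L}f+\vartheta
+O(\nu)\Big],\qquad \Theta_n=-\lambda\,[1+O(\nu)]<0\ .
\end{equation}

We next follow the outgoing light rays from ${\cal S}$ in the full
metric $g$. Let $k=dx/d\tau$ be the affinely parametrized tangent,
with $k=\ell$ at $\tau=0$. By (\ref{prod}) and $g(\ell,e_i)=0$, the
initial covariant components are $k_V,k_i=O(\nu^2)$ and
$k_X=\nu\Sigma_0/2+O(\nu^2)$. The inverse metric has
$g^{VX}=2/(\nu\Sigma_0)+O(1)$, and all its other components are $O(1)$
\cite{Noteinv}.

Fix a bounded range of $\tau$. As long as
\begin{equation}\label{boot}
|k^V-1|\leq1/2,\qquad |k^X|,\ |k^i|\leq\nu^{3/4},
\end{equation}
the geodesic equation
$dk_\alpha/d\tau=\frac12(\partial_\alpha g_{\beta\gamma})k^\beta k^\gamma$
gives $dk_X/d\tau,\,dk_i/d\tau=O(\nu^{3/2})$. It also gives
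$dk_V/d\tau=O(\nu^2)$, because only $h$ depends on $V$. Integrating
and raising indices, we obtain
\begin{equation}\label{rays}
k^V=1+O(\nu^{1/2}),\qquad k^X,\ k^i=O(\nu)\ .
\end{equation}
For small $\nu$ this is strictly stronger than (\ref{boot}), so by
continuity it holds on the whole range. Each ray thus advances in $V$
while its values of $X$, $\theta$, and $\psi$ stay fixed up to
$O(\nu)$.

We can now show that a visible collision must satisfy
\begin{equation}\label{Xmin}
X_{\text c}\geq\sqrt{X_+^2+4}-o(1)\ .
\end{equation}
Suppose that it does not. Then, along a subsequence, $X_+$ and
$X_{\text c}$ converge, and there are constants $X_0$ and $\delta>0$
such that
\begin{equation}\label{gap}
X_0>\lim X_{\text c},\qquad {X_0^2-X_+^2\over4}\leq1-2\delta\ .
\end{equation}
By (iii) we can choose $V_0<0$, earlier than the support of $F$, with
$\langle\vartheta\rangle\leq\delta+o(1)$ at $(V_0,X_0)$. Let
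$\sigma(\theta,\psi)=\int F\,dV$, so that $\langle8\pi\sigma\rangle=1$.
We choose the shape of ${\cal S}$ by solving
\begin{equation}\label{ell}
\frac12{\cal L}f=\vartheta-\langle\vartheta\rangle+1-8\pi\sigma\ .
\end{equation}

This equation has a suitable solution. The operator ${\cal L}$ is
elliptic. It is smooth at the poles, since it equals the round
Laplacian plus $(\frac14\sin^2\!\theta-1)\partial_\psi^2+\partial_\psi$.
Moreover,
\begin{equation}
\langle f{\cal L}f\rangle=-\Big\langle(\partial_\theta f)^2
+{\Sigma_0^2\over4\sin^2\!\theta}(\partial_\psi f)^2\Big\rangle ,
\end{equation}
so the kernels of ${\cal L}$ and of its adjoint consist of the
constants. The right-hand side of (\ref{ell}) has zero average and, by
(ii), is bounded in $C^1$. The Fredholm alternative and the Schauder
estimate then give a smooth solution of zero average that is uniformly
bounded in $C^2$.

With this choice, Eqs.~(\ref{exp}) and (\ref{gap}) give
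\begin{equation}\label{init}
\Theta_\ell\leq\bar E\,[\,8\pi\sigma(\theta,\psi)-\delta+o(1)\,]\ .
\end{equation}
The outgoing rays that will miss particle 2 are thus {\it already}
converging on ${\cal S}$. All the positive expansion has been moved
onto the rays that particle 2 will cross.

Take a fixed $V_1$ later than the support of $F$, and consider an
outgoing ray that has no focal point up to $V=V_1$. The Raychaudhuri
equation gives $d\Theta/d\tau\leq-8\pi T_{\alpha\beta}k^\alpha k^\beta$.
By (iv) and (\ref{rays}),
$\int T_{\alpha\beta}k^\alpha k^\beta d\tau\geq\bar E[\sigma+o(1)]$,
uniformly over the rays. Therefore
\begin{equation}
\Theta\big|_{V=V_1}\leq\bar E\,[-\delta+o(1)]<0\ .
\end{equation}
The ingoing rays have negative expansion from the start, by
(\ref{exp}). Under the null energy condition, a complete ray whose
expansion is negative somewhere has a focal point \cite{Wald}. Hence
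no null geodesic orthogonal to ${\cal S}$ is both complete and free of
focal points. By (i), no signal from ${\cal S}$ reaches infinity.

It remains to connect ${\cal S}$ to the collision. Join them by the
straight line in the $(V,X)$ plane at the angles of the collision. Its
tangent is $\partial_V-u\,\partial_X$, where $u$ tends to the positive
number $(X_0-\lim X_{\text c})/|V_0|$. The squared norm of this vector
is $-u\nu\Sigma_0+O(\nu^2)<0$. The collision therefore lies in the
future of ${\cal S}$ and is not visible. This contradiction proves
(\ref{Xmin}).

In the original variables, (\ref{Xmin}) states that a visible
collision obeys
\begin{equation}\label{rmin}
r_{\text c}-r_-\geq[1-o(1)]\,\big(\sqrt{\epsilon^2+4W}+\epsilon\big)\ .
\end{equation}
If instead $X_+\to\infty$, this inequality follows directly from
$r_{\text c}>r_+$. Every sequence has a subsequence of one of these two
kinds, so (\ref{rmin}) holds however the spin varies. For
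$\epsilon=0$ and $W=\mu(2-l_2)/2$ it gives
$r_{\text c}-1\geq\sqrt{2(2-l_2)\mu}$ to leading order. This is the
hoop radius that was postulated in Ref.~\cite{Hod}.

We now insert (\ref{rmin}) into (\ref{kin}) and restore $M$. Under
assumptions (i)--(iv), every family of visible collisions with
$\nu\to0$ satisfies
\begin{equation}\label{main}
{\cal E}^2_{\text{c.m}}\leq[1+o(1)]\,A_1
\Big(\sqrt{M^2-a^2+4MW}-\sqrt{M^2-a^2}\Big)+55\bar E^2,\qquad
W\leq{B_2\over2}\ .
\end{equation}
This is our main result. The first term dominates whenever
${\cal E}_{\text{c.m}}\gg\bar E$. As $a\to M$, the orbits constructed
at the end of Sec.~II attain it when they meet at the limiting radius
in (\ref{rmin}) \cite{Notesharp}.

For two particles of mass $\mu$ falling from rest,
$A_1=(2+\sqrt2)\mu$ and $B_2=2A_1$. To leading order, (\ref{main})
becomes
\begin{equation}\label{equal}
{{\cal E}_{\text{c.m}}\over2\mu}\leq\gamma_{\text{max}}
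\Big({M\over\mu}\Big)^{1/4}\Big(\sqrt{1+\xi^2}-\xi\Big)^{1/2},\qquad
\xi^2\equiv{M^2-a^2\over4(2+\sqrt2)M\mu}\ .
\end{equation}
At $\xi=0$ this is the bound (\ref{hod}), now obtained without the hoop
conjecture and without assuming a critical orbit. For $\xi\gg1$ it
reduces to the test-particle value
${\cal E}_{\text{c.m}}\simeq4.06\,\mu(1-a/M)^{-1/4}$ of
Refs.~\cite{JS,HK}. Since $\sqrt{1+\xi^2}-\xi<\min[1,1/(2\xi)]$, the
bound (\ref{equal}) lies strictly below {\it both} of these earlier
values for every $\xi>0$. At $\xi=1/2$, where they coincide, it is
lower by $21\%$.

One may also ask for the largest collision energy that a given total
energy $\bar E$ can produce. The first term of (\ref{main}) is largest
for $a=M$ and massless particles, for which $A_1=(2+\sqrt3)E_1$ and
$B_2=9E_2$. The product $E_1\sqrt{E_2}$ is largest at $E_1=2E_2$. To
leading order we therefore find
\begin{equation}\label{univ}
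{\cal E}_{\text{c.m}}\leq\Big[{2\sqrt6\over3}(2+\sqrt3)\Big]^{1/2}
M^{1/4}\bar E^{3/4}\simeq2.47\,M^{1/4}\bar E^{3/4}
\end{equation}
for all spins, masses, and orbits.

\section{Summary}

The known back-reaction bound on the collision energy near a Kerr
black hole \cite{Hod} rested on a conjectured criterion for horizon
formation and applied to a special family of collisions. We have
replaced that criterion by a derivation. Light rays from a suitably
deformed sphere are all made to converge by a single small infalling
body, and this hides every collision inside the radius (\ref{rmin}).
Together with the exact geodesic inequality (\ref{kin}), this gives,
to leading order,
\begin{equation}
{\cal E}^2_{\text{c.m}}\leq\Big(2E_1+\sqrt{3E_1^2-m_1^2}\Big)
\Big(\sqrt{M^2-a^2+2MB_2}-\sqrt{M^2-a^2}\Big)
\end{equation}
for a visible collision of two particles from infinity, with $B_2$
given by (\ref{B}).

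The inequality (\ref{kin}) is an unconditional property of Kerr
geodesics. The bound (\ref{main}) also uses cosmic censorship, the
null energy condition, and the small-body approximation in the form
(ii)--(iv). We have assumed that approximation and have not derived it
from an initial-value problem. Particles prepared by earlier
collisions near the black hole are not covered.

As an example, take two protons falling from rest into a black hole of
$10^9$ solar masses. At exact extremality, (\ref{equal}) gives
$1.1\times10^{14}\,$TeV, in agreement with Ref.~\cite{Hod}. The bound
has already dropped to $7\times10^{13}\,$TeV at
$1-a/M\simeq6\times10^{-66}$, where $\xi=1$.

\begin{thebibliography}{99}
\bibitem{Notecrit} In the remaining case, $W=O(\bar E^2)$,
Eq.~(\ref{kin}) gives ${\cal E}_{\text{c.m}}=O(\bar E)$ unless
$r_{\text c}-r_-\ll\bar E$. The collision would then be closer to the
horizon than the gravitational radius of the particles. The geodesic
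description is not meaningful there, and we make no claim about it.
\bibitem{Notecc} This is the consequence of strong asymptotic
predictability that is used to show that trapped surfaces lie inside
black holes. See Sec.~12.2 of \cite{Wald}.
\bibitem{Noteinit} Some condition of this kind is needed to define
$a$, because a shift of $\epsilon^2$ by $O(W)$ could otherwise be
absorbed into $h$. A perturbation that is smooth in the throat
coordinates has $h_{V\alpha}=O(\nu)$ and $\partial_Vh=O(\nu)$, so it
contributes only $O(\nu)$ to $\vartheta$. Assumption (iii) then holds
if the rest of $h$ dies out at early times.
\bibitem{Noteflux} The normalization expresses the conservation of
$W$. With $\chi=\partial_v+\Omega\partial_\phi=(\lambda/\nu)\partial_V$,
the flux of $E-\Omega L$ through a near-horizon surface of constant $r$
is, to leading order,
$\int T^{(2)}_{\alpha\beta}\chi^\alpha\chi^\beta dv\,dS=W$. Hence
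$\int T^{(2)}_{VV}dV\,dS=(\nu/\lambda)W=\bar E$. The profile does not
depend on $X$ because the body crosses a bounded range of $X$ in a time
$\Delta V=O(\nu)$. The limit of small mass is taken at fixed $F$, and
the result does not depend on $F$.
\bibitem{Noteinv} In the basis
$(\nu^{-1/2}\partial_V,\nu^{-1/2}\partial_X,\partial_i)$, the $VX$
entry of the metric is $\Sigma_0/2+O(\nu)$ and the angular block is
$q_{ij}+O(\nu)$. The $VV$ and $XX$ entries are $O(\nu)$, and the mixed
entries are $O(\nu^{1/2})$. Inverting this matrix and undoing the
rescaling gives the stated orders.
\bibitem{Notesharp} For these orbits the limiting radius agrees, to
leading order, with the horizon radius of a Kerr black hole that has
absorbed both particles. One therefore expects collisions just outside
it to be visible. Proving this would require control of the late-time
evolution, which the upper bound does not need.
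\end{thebibliography}

\end{document}
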